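\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exs}[thm]{Examples}
\numberwithin{equation}{section}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\fra}[1]{\mathfrak{#1}}
\newcommand{\ca}[1]{\mathcal{#1}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Cas}{\mathrm{Cas}}
\newcommand{\WZW}{\mathrm{WZW}}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bJ}{\mathbf{J}}

\begin{document}
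\title{A Sharp Weyl Law and a Spectral Triple\\ for Proper Loop Group Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a compact Lie group of positive dimension, connected or not, and let $\ca{M}$ be an infinite dimensional manifold with a proper cocompact action of the loop group $LG$. We construct a Dirac operator on $\ca{M}$ with an index in $R^\tau(LG)$, and prove a Weyl law for each of its isotypic components, with an explicit leading term and the optimal remainder. The growth rate is given by a central charge, and the leading coefficient involves a quantum dimension and the volume of $\ca{M}/LG$. When $G$ is a circle the operator is Takata's, and the Weyl law makes his statement on infinite spectral dimension quantitative. We also show that his spectral triple needs a correction: no nonzero operator from the twisted crossed product has bounded commutator with the Dirac operator. A Clifford version of the crossed product does give a spectral triple, for every $G$.
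\end{abstract}

\tableofcontents

\section{Introduction}\label{S1}
Weyl's law recovers the dimension and the volume of a closed manifold from the spectrum of a Dirac operator. We prove such a law for infinite dimensional manifolds with loop group symmetry.

Our starting point is Takata's paper \cite{T1}. For a circle $T$ and a proper $LT$-space $\ca{M}$, he constructs a Hilbert space, a Dirac operator with an index in $R^\tau(LT)$, and a $C^*$-algebra $LT\ltimes_\tau C_0(\ca{M})$. He states that they form a spectral triple of infinite spectral dimension. We replace the circle by an arbitrary compact Lie group, and the last assertion by an asymptotic formula. We state the results first and define the terms later.

\begin{thm}\label{main1}
Let $G$ be a compact Lie group of positive dimension and $\tau$ a positive level. Let $\ca{M}$ be a proper $LG$-space, equipped with an adapted metric (one always exists) and a $\tau$-twisted Clifford module $\ca{E}$. Let $V$ run over the irreducible positive energy representations at level $\tau$.

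$(1)$ There are a Hilbert space $\ca{H}=\bigoplus_V V\otimes H_V$, playing the role of $L^2(\ca{M},\ca{E})$, and a self-adjoint Dirac operator $\ca{D}=\bigoplus_V1\otimes D_V$ on it. Each $D_V$ has compact resolvent, so $\ca{D}$ has an index in $R^\tau(LG)$.

$(2)$ Let $N_V(\Lambda)$ be the number of eigenvalues of $D_V$ in $[-\Lambda,\Lambda]$. Put
$$n=\dim(\ca{M}/\Omega G)-\dim G,\qquad \beta=\pi\sqrt{c_\tau/3},$$
where $c_\tau$ is the central charge \eqref{cc}. Then, as $\Lambda\to\infty$,
\begin{equation}\label{weyl}
N_V(\Lambda)=C_V\Bigl(\frac{\Lambda}{2\pi\beta}\Bigr)^{n/2}\frac{e^{\beta\Lambda}}{\sqrt{2\pi\beta\Lambda}}\,\bigl(1+O(\Lambda^{-1})\bigr).
\end{equation}
The constant $C_V$ is the explicit integral \eqref{CV} over $\ca{M}/LG$. It is positive unless $H_V=0$.

$(3)$ For every $G$, $\tau$ and $V$ there is an example in which $O(\Lambda^{-1})$ cannot be replaced by $o(\Lambda^{-1})$.
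\end{thm}

\begin{thm}\label{main2}
In the same situation, a $C^*$-algebra $\fra{A}=LG\ltimes_\tau C_0(\ca{M})$ acts on $\ca{H}$. For a circle it is the algebra of \cite{T1}.

$(1)$ If $a\in\fra{A}$ acts nontrivially, then $[\ca{D},a]$ is not bounded and $[\ca{D}(1+\ca{D}^2)^{-1/2},a]$ is not compact.

$(2)$ A Clifford version $\fra{B}$ of $\fra{A}$ has a dense smooth subalgebra $\ca{B}$ such that $(\ca{B},\ca{H},\ca{D})$ is a spectral triple. For a torus, $\fra{B}$ is the graded tensor product of the image of $\fra{A}$ with an algebra of compact operators.
\end{thm}

Here are two consequences.

\begin{cor}\label{cor1}
If $H_V\ne0$, then $D_V$ is $\theta$-summable and not finitely summable. The operator $e^{-s|D_V|}$ is of trace class if and only if $s>\beta$, or $s=\beta$ and $n<-1$.
\end{cor}

\begin{cor}\label{cor2}
Let $G$ be simple and simply connected, and $\ca{E}\neq0$. Suppose that no nontrivial central element of $G$ fixes a nonempty open subset of $\ca{M}$ pointwise. Then $N_{V_\lambda}(\Lambda)/N_{V_0}(\Lambda)$ equals the quantum dimension of $V_\lambda$ up to $O(\Lambda^{-1})$.
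\end{cor}

Theorem \ref{main2}(1) contradicts the spectral triple assertion in \cite[Theorem 1.2]{T1}, so we explain the point at once. The smooth algebra there is a completion with respect to norms containing $\|[\ca{D},a]\|$, and the finiteness of these norms is not verified. In the notation of that paper, let $\partial$ be the Dirac operator of $\Omega T_0$ and $P$ the projection onto the vacuum $\Omega\in L^2(\Omega T_0)$. Then
$$[\partial,P\otimes1](\Omega\otimes\overline{z_k})=-i\sqrt{2k}\;d\rho^*(\overline{z_k})\Omega\otimes1,$$
and this vector has norm $2\sqrt k$. The constructions of the Hilbert space, the algebra and the index in \cite{T1} are not affected. The remedy is to let the algebra act on the spinors along the orbits as well.

Let us describe the proof of \eqref{weyl}. Over a finite dimensional cross-section, $D_V^2$ is the sum of a Laplace type operator and an algebraic operator. Modularity of affine characters then determines $\Tr e^{-zD_V^2}$ for $z=t+iy$ with $t\to0$ and $|y|\le4t$. For the optimal remainder we must also show that the trace is negligible when $4t\le|y|\le1$. This is the main difficulty. In that range of times a wave passes through many cross-sections, and for nonabelian $G$ their decompositions of $D_V^2$ differ. We expand the trace as an integral over chains of about $t^{-2/3}$ cross-sections. Each chain acts on the high frequency fermions by a gauge transformation composed with a rotation of the circle. We show that the rotation makes its contribution exponentially small in $1/t$, which outweighs the number of chains.

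We now turn to earlier work. The Hilbert space and the operator in Theorem \ref{main1}(1) follow the method of Song \cite{Son}, who treated Hamiltonian $LG$-spaces for simple and simply connected $G$. He patches Dirac operators on cross-sections with the cubic Dirac operators of \cite{Kos,Lan,Mei}; see also \cite{FHT}. What we add in Sections \ref{S3} and \ref{S4} is a way of patching that works for every $G$ and preserves the local product form exactly. Other approaches to the index are in \cite{LS,Loi}, and Takata develops the $KK$-theory of the circle case in \cite{T2,T3,T4}. The description of crossed products by fixed-point algebras is taken from \cite{EE,T4}, and $\fra{B}$ is modelled on the orbital Clifford algebra of \cite{Kas}. These papers do not study eigenvalue asymptotics.

For compact groups, equivariant Weyl laws go back to \cite{Don,BH}. The exponent in \eqref{weyl} is Cardy's \cite{Car}. When $\ca{M}$ is a single coadjoint orbit, the leading term is an instance of the asymptotics of branching functions studied by Kac and Wakimoto \cite{KW}. Band-limited majorants were applied to Cardy's formula in \cite{MZ}, where a global modular invariance is available; our operator has no such symmetry. Spectral triples which are $\theta$-summable were obtained from superconformal algebras in \cite{CHKL}. We work throughout with adapted metrics. They include the product metrics of \cite{T1}, and we make no claim about other invariant metrics.

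Section \ref{S2} collects the representation theory. Section \ref{S3} sets up the geometry, and Section \ref{S4} constructs the operator and its index. The Weyl law is proved in Section \ref{S5}, and Theorem \ref{main2} in Section \ref{S6}. Section \ref{S7} contains the applications.

\section{Preliminaries}\label{S2}
The letters $C$ and $\varepsilon$ denote positive constants which may change from line to line. Commutators are graded.

\subsection{Loop groups and their representations}
Let $d=\dim G>0$, and write $\fra{g}=\fra{z}\oplus\bigoplus_j\fra{g}_j$ with $\fra{z}$ central and $\fra{g}_j$ simple. Fix a Cartan subalgebra $\fra{t}$. An element $X\in\fra{t}$ acts on the root space of $\alpha$ by $i\alpha(X)$. Put $LG=C^\infty(\bb{R}/2\pi\bb{Z},G)$, and let $\Omega G$ be the subgroup of based loops.

The group $LG$ acts on the space of connections $\ca{A}=L\fra{g}$ by $gA=\Ad_gA-g'g^{-1}$. The operator
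$$\nu_A=-i\Bigl(\frac{d}{d\theta}+\ad A\Bigr)$$
on $L\fra{g}_{\bb{C}}$ satisfies $\Ad_g\nu_A\Ad_g^{-1}=\nu_{gA}$. We call its eigenvalues \emph{frequencies}. Multiplication by $e^{i\theta}$ raises the frequency by one.

A \emph{positive level} $\tau$ is a central extension $LG^\tau$ by $U(1)$ to which the rotations lift, and whose Lie algebra cocycle and adjoint action are given by the usual formulas \cite[Chapter 4]{PS} for a $G$-invariant inner product $\langle\ ,\ \rangle_\tau$. On $\fra{g}_j$ this is $k_j$ times the basic inner product. Our metric on $\fra{g}$ is the shifted one,
$$|X|^2=|X|_\tau^2-\tfrac12\tr(\ad X)^2,$$
so that $|X|^2=|X|_\tau^2+\sum_{\alpha>0}\alpha(X)^2$ on $\fra{t}$. Averaging over the circle gives inner products $(\ ,\ )$ and $(\ ,\ )_\tau$ on $L\fra{g}$, which we extend bilinearly. With $h_j^\vee$ the dual Coxeter numbers, set
\begin{equation}\label{cc}
c_\tau=\dim\fra{z}+\sum_j\frac{k_j\dim\fra{g}_j}{k_j+h_j^\vee}+\frac d2,\qquad \gamma=\frac{\pi^2c_\tau}{12}=\frac{\beta^2}4.
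\end{equation}

There are finitely many irreducible positive energy representations $V$ at level $\tau$, and they freely generate $R^\tau(LG)$. Our operators act on the duals $V^*$, so we orient the circle to make the energy of $V^*$ positive. We use the following facts from \cite[Chapter 9]{PS} and \cite[Chapters 12 and 13]{Kac}.

\medskip
(R1) Let $X\in L\fra{g}$ act on $V^*$ by $iJ_0(X)$, and let $L_0$ be the Sugawara energy. The operators
$$J_A(X)=J_0(X)+(A,X)_\tau,\qquad L_A=L_0+J_0(A)+\tfrac12(A,A)_\tau$$
satisfy $J_A(X)^*=J_A(\overline X)$ and
$$[J_A(X),J_A(X')]=-iJ_A([X,X'])+(X,\nu_AX')_\tau,\qquad [L_A,J_A(X)]=J_A(\nu_AX).$$
A loop $g$ conjugates $J_A(X)$ to $J_{gA}(\Ad_gX)$ and $L_A$ to $L_{gA}$.

(R2) Let $G'$ be the product of the torus $\exp\fra{z}$ and the simply connected groups of the $\fra{g}_j$. The image of $LG'$ in $LG$ is normal of finite index. Hence $V^*=\bigoplus_lU_l\otimes V_l$, a finite sum with $\dim U_l<\infty$ and $V_l$ irreducible for $LG'$. Each $V_l$ is a tensor product of integrable highest weight modules for the $\fra{g}_j$ and a module $\ell^2(\lambda+\Pi)\otimes(\text{Fock space})$ for the torus. Here $\Pi=\{x\in\fra{z}\mid\exp2\pi x=1\}$.

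(R3) For simple $\fra{g}$, let $V_\lambda$ be the irreducible modules at level $k$, with central charge $c_0$. For $w\in\fra{t}_{\bb{C}}$ and $\operatorname{Re}z>0$,
$$\Tr_{V_\lambda}e^{-2z(L_w-c_0/24)}=\sum_\mu S_{\lambda\mu}\Tr_{V_\mu}\bigl(e^{2\pi iJ_0(w)}e^{-2\pi^2(L_0-c_0/24)/z}\bigr).$$
Here $S$ is the Kac--Peterson matrix or its conjugate, according to convention, and $S_{\lambda0}>0$ \cite[Theorem 13.8]{Kac}. The kernel of $L_0$ on $\bigoplus_\mu V_\mu$ is the vacuum line, and $|J_0(X)|\le C|X|L_0$ for $X\in\fra{t}$.

\medskip
Let $Z$ be the group of those $\zeta\in G$ with $\Ad_\zeta=1$ whose lifts to $LG^\tau$ commute with the lifts of the loops $e^{\theta x}$, $x\in\Pi$. For $X\in\fra{z}$ the commutator of the lifts of $\exp X$ and $e^{\theta x}$ is $e^{\pm i\langle x,X\rangle_\tau}$. Therefore $Z$ is finite, $\ker\Ad=Z\exp\fra{z}$, and $Z\cap\exp\fra{z}=\exp(2\pi\Pi^*)$. The group $Z$ is normal in $LG$ and fixes $\ca{A}$. Its lifts commute with the action of $LG'$, so they act on the spaces $U_l$. For connected semisimple $G$ it is the centre.

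\subsection{Slices}
The stabilizer $K=K_A$ of $A\in\ca{A}$ is compact, and $\fra{k}_{\bb{C}}=\ker\nu_A$. Let $\fra{p}_A=\fra{k}^\perp\subset L\fra{g}$ and $\kappa=\dim K$. A \emph{slice} at $A$ is a bounded convex $K$-invariant open neighbourhood $O$ of $A$ in $A+\fra{k}$ such that $LG\times_KO\to\ca{A}$ is an open embedding. The holonomy identifies $\ca{A}/\Omega G$ with the identity component of $G$, acted on by conjugation. Hence small balls are slices, and every $LG'$-orbit meets $\fra{t}$.

If $A'\in O$, then $K_{A'}\subset K_A$. The operators $\nu_{A'}$ and $\nu_A$ commute, and their difference is bounded uniformly in $A'\in O$. They have the same sign on $(\fra{p}_A)_{\bb{C}}$, because no eigenvalue there can cross zero along the segment from $A$ to $A'$.

A nonempty intersection $O_1\cap O_2$ of slices is a slice at its centroid, with stabilizer $K_1\cap K_2$. Indeed, this group fixes the centroid, and a loop carrying one point of $O_1\cap O_2$ to another belongs to both $K_1$ and $K_2$. Moreover, the projections onto $\fra{k}_1$ and $\fra{k}_2$ commute. To see this, take $A'\in O_1\cap O_2$. Both $A'-A_1$ and $A'-A_2$ are central in $\fra{k}_{A'}$, so $\nu_{A_1}$ commutes with $\nu_{A_2}$.

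\subsection{The algebraic Dirac operator}
Let $S_A$ be the completed exterior algebra of the positive frequency space of $\nu_A$. It is a graded Clifford module for $\fra{p}_A$, with $c(u)^2=-(u,u)$ and $c(u)^*=-c(\overline u)$, and positive frequencies act by creation operators. The group $K$ acts on it naturally. Put
$$W_A=V^*\otimes S_A,\qquad \bL=L_A+d\Gamma(\nu_A),$$
where $d\Gamma$ denotes second quantization. The eigenspaces of $\bL$ are finite dimensional, and their span $W_A^{\rm fin}$ is the space of \emph{finite energy vectors}. For $X\in\fra{k}$ set
$$\bJ(X)=J_A(X)+d\Gamma(-i\ad X)-\frac12\sum_{0<s<1}\Bigl(\frac12-s\Bigr)\tr\bigl(-i\ad X|\ker(\nu_A-s)\bigr).$$
The last term is a $K$-invariant linear form. Thus $i\bJ$ is the action of $\fra{k}$ on $W_A$ through a $K$-invariant splitting of the Lie algebra of $K^\tau$. We use this splitting for all representations of $K^\tau$, and write $\Cas\ge0$ for the Casimir operator of $\fra{k}$.

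Take an eigenbasis $e_a$ of $\nu_A$ in $(\fra{p}_A)_{\bb{C}}$, with dual basis $e^a$. The relative cubic Dirac operator is
\begin{equation}\label{Qdef}
Q_A=i\sum_ac(e^a)J_A(e_a)+\frac1{12}\sum_{a,b}c(e^a)c(e^b)c([e_a,e_b]_{\fra{p}}).
\end{equation}
The three factors in a nonzero cubic term anticommute, so no normal ordering is needed. On $W_A^{\rm fin}$ the sums are finite. The operator $Q_A$ is odd, symmetric and $K^\tau$-invariant, and it commutes with $\bL$. There is a real constant $\kappa_0$ such that
\begin{equation}\label{square}
Q_A^2=2\bL-\Cas+\kappa_0.
\end{equation}
For simple $\fra{g}$ this is the affine Kostant formula \cite[Theorem 7.5]{Mei}, also stated in \cite[Section 3.3]{Son}. That formula gives $Q_A^2=\|\widehat\lambda+\widehat\rho\|^2-\|\widehat\mu+\rho_K\|^2$, where $\widehat\lambda$ is the affine highest weight of the module and $\widehat\mu$ labels the isotypic component. The Sugawara normalization absorbs the dependence on $\widehat\lambda$, and the linear form in $\bJ$ is the weight of the vacuum in the spin representation. For abelian $\fra{g}$, \eqref{square} is the oscillator computation of \cite[Section 4.3]{T1}. The general case is the graded tensor product of these.

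Let $A'$ lie in a slice at $A$, with stabilizer $K'$, and put $\fra{m}=\fra{k}\ominus\fra{k}'$. Then $S_{A'}=S_A\hot S_{\fra{m}}$ for a finite dimensional spinor module $S_{\fra{m}}$, and the two notions of finite energy agree. Sort the terms of \eqref{Qdef} by the number of indices in $\fra{m}$. None has exactly two, since $[\fra{m},\fra{m}]\subset\fra{k}$. We obtain
\begin{equation}\label{stages}
Q_{A'}=Q_A+Q_{\fra{k}/\fra{k}'},
\end{equation}
where $Q_{\fra{k}/\fra{k}'}$ is Kostant's operator for the $\fra{k}$-module $W_A$. It is given by \eqref{Qdef} with $\fra{m}$ and $\bJ$ in place of $\fra{p}_A$ and $J_A$.

\subsection{Characters}
Let $A=\xi\in\fra{t}$. For $k\in K^\tau$ and $X\in\fra{t}$ put
$$\Theta(k,z)=\Tr_{W_A}(ke^{-2z\bL}),\qquad \Delta(X)=\prod_\alpha\cos(\alpha(X)/2),$$
where $\alpha$ runs over the positive roots of $\fra{k}$. The function $\Delta$ extends to an even invariant analytic function on $\fra{k}$.

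\begin{lemma}\label{char}
There are constants $a_l>0$, $\delta>0$ and $\kappa_1\in\bb{R}$ such that, with
$$a_V(\zeta)=\sum_la_l\tr(\zeta|U_l),$$
the following hold uniformly for $z=t+iy$, $0<t\le1$, $|y|\le4t$.

$(1)$ For all $\eta\in\fra{t}$, $\ \Delta(2it\eta)\Tr_{W_A}e^{-2t(\bL+\bJ(\eta))}\le Ce^{\gamma/t+t|\eta|^2}$.

$(2)$ For a lift $\zeta$ of an element of $Z$, and $X\in\fra{k}$ with $|X|\le\delta$,
$$\Delta(X)\Theta(\zeta\exp X,z)=2^{-\kappa/2}e^{\gamma/z+\kappa_1z-|X|^2/4z}\bigl(a_V(\zeta)+O(e^{-\varepsilon/t})\bigr).$$

$(3)$ Outside any fixed neighbourhood of $Z$ in $K$, $\ |\Theta(k,z)|\le Ce^{(\gamma-\varepsilon)/t}$.
\end{lemma}
\begin{proof}
We may take $X\in\fra{t}$. By (R2) the trace is a finite sum of products of the following factors. We omit factors of the form $e^{{\rm const}\cdot z}$, which are the same for all $l$.

For a simple ideal, $e^{iJ_\xi(X)}e^{-2zL_\xi}=e^{-|X|_\tau^2/4z}e^{-2zL_w}$ with $w=\xi-iX/2z$. If $X$ is real and small, the vacuum dominates the right side of (R3), and the factor is
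$$e^{\pi^2c_0/12z-|X|^2_\tau/4z}\bigl(S_{\lambda0}+O(e^{-\varepsilon/t})\bigr).$$
If $z=t$ and $X=2it\eta$, then $w$ is real, and (R3) bounds the factor by $Ce^{\pi^2c_0/12t+t|\eta|_\tau^2}$.

For the centre, of dimension $r$, the factor is
$$\prod_{j\ge1}(1-e^{-2zj})^{-r}\sum_{x\in\lambda+\xi+\Pi}e^{i\langle x,X\rangle-z|x|^2},$$
where $\xi$ and $X$ stand for their components in $\fra{z}$. By Poisson summation and the transformation law of the eta function, it equals
\begin{equation}\label{poisson}
\frac{e^{\pi^2r/12z}}{\operatorname{covol}\Pi}\bigl(1+O(e^{-\varepsilon/t})\bigr)\sum_{x\in\Pi^*}e^{2\pi i\langle x,\lambda+\xi\rangle}e^{-\langle X-2\pi x,X-2\pi x\rangle/4z}.
\end{equation}

By the Jacobi triple product, the fermions in the root spaces $\pm\alpha$ contribute
$$\prod_{j\ge1}(1-e^{-2zj})^{-1}\sum_{x\in\alpha(\xi)-\frac12+\bb{Z}}e^{ix\alpha(X)-zx^2}.$$
Here we have included the linear form in $\bJ$ if $\alpha(\xi)\notin\bb{Z}$, and an extra factor $2\cos(\alpha(X)/2)$ if $\alpha(\xi)\in\bb{Z}$. This is again of the form \eqref{poisson}, for the lattice $\bb{Z}$. Finally, each direction in $\fra{t}$ contributes
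$$\prod_{j\ge1}(1+e^{-2zj})=2^{-1/2}e^{\pi^2/24z}\bigl(1+O(e^{-\varepsilon/t})\bigr).$$
Multiplying the factors gives (1) and (2).

For (3) it suffices, by compactness, to work near one $k_0\notin Z$. If $\Ad_{k_0}=1$, then $k_0$ is a constant loop $\zeta\exp X_0$ with $X_0\in\fra{z}\setminus2\pi\Pi^*$. The sum in \eqref{poisson} is exponentially small near $X_0$, and we bound the other factors by their values at $X=0$, $z=t$.

If $\Ad_{k_0}\ne1$, then for $k$ near $k_0$ the operator $\Ad_k$ has an eigenvalue $e^{ix}$ bounded away from $1$. It occurs at all frequencies $s$ in a coset of $\bb{Z}$. For $0<s\le\varepsilon/t$ the corresponding factor of the fermionic trace satisfies
$$|1+e^{ix}e^{-2zs}|\le(1-\varepsilon)(1+e^{-2ts}).$$
Bounding the remaining factors trivially gives (3).
\end{proof}

The proof shows that $a_V(\zeta)$ is the coefficient of the leading exponential in $\Tr_{V^*}(\zeta e^{-2tL_A})$ for every $A\in\fra{t}$, hence for every $A\in\ca{A}$. So $a_V$ is invariant under conjugation by $LG$. For simple and simply connected $G$ we have $a_{V_\lambda}(1)=S_{\lambda0}$.

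\section{Settings and localization of the problem}\label{S3}
\begin{dfn}
A \emph{proper $LG$-space} is a manifold $\ca{M}$ with a smooth $LG$-action such that $\ca{M}\to M:=\ca{M}/\Omega G$ is a principal bundle over a closed manifold.
\end{dfn}

The bundle $\ca{M}\times_{\Omega G}\ca{A}\to M$ has affine fibres, so it has a $G$-invariant smooth section. This is an equivariant map $\Phi:\ca{M}\to\ca{A}$, which we fix.

A \emph{chart} is a $K$-invariant open subset $Y$ of $\Phi^{-1}(O)$, where $O$ is a specified slice at some $A$ and $K=K_A$. It is a manifold of dimension $n+\kappa$, and $LG\times_KY$ is open in $\ca{M}$. The infinitesimal action gives $T_m\ca{M}=T_mY\oplus\fra{p}_A$ for $m\in Y$. Translates and intersections of charts are charts. A chart $Y'$ \emph{refines} $Y$ if $Y'\subset Y$ and $O'\subset O$. In that case $KY'=K\times_{K'}Y'$ is open in $Y$.

\begin{dfn}
An invariant metric on $\ca{M}$ is \emph{split} on $Y$ if, along $Y$, it is the orthogonal sum of a smooth metric on $Y$ and the inner product $(\ ,\ )$ on $\fra{p}_A$. It is \emph{adapted} if every point lies in a chart on which it is split.
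\end{dfn}

If a metric is split on a refinement $Y'$ of $Y$, it is split on $KY'$, because $TY=TY'\oplus\fra{m}$ along $Y'$. If it is split on $Y_1$ and $Y_2$, it is split on $Y_1\cap Y_2$, because $(\fra{k}_1\cap\fra{k}_2)^\perp$ is the orthogonal sum of $\fra{p}_1$ and $\fra{p}_2\cap\fra{k}_1$.

\begin{lemma}\label{patch}
Every proper $LG$-space has an adapted metric.
\end{lemma}
\begin{proof}
Cover $\ca{M}/LG$ by the images of finitely many charts $Y_i$. Choose relatively compact invariant open sets $Y_i^-\subset Y_i$ whose images still cover, and let $F_i$ be the closures of these images.

Given $m\in\ca{M}$, take a translate of $Y_i$ through $m$ for each $i$ with $[m]\in F_i$, and intersect these translates. Shrink the resulting chart $Y_m$ so that its image misses the other $F_i$. An invariant metric on $Y_m$ determines a split metric on $LG\cdot Y_m$. By the remark on refinements, this metric is split on $Y_i^-\cap LG\cdot Y_m$ for every $i$. Being split on a given chart is a convex condition. Hence patching by an invariant partition of unity gives a metric which is split on every $Y_i^-$.
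\end{proof}

Fix an adapted metric. From now on all charts are assumed to be split. The measures $\vol_Y/\vol K$ on the sets $Y/K$ are compatible with refinement. They define a finite measure $\vol$ on $\ca{M}/LG$.

\begin{dfn}
A \emph{$\tau$-twisted Clifford module} is an $LG^\tau$-equivariant family $\ca{E}$ of graded Hilbert spaces over $\ca{M}$, on which the central circle acts by scalar multiplication, with an equivariant Clifford action of $T\ca{M}$. We require that on each chart
$$\ca{E}|_Y=S_A\hot E_Y,$$
where $E_Y$ is a smooth $K^\tau$-equivariant graded Clifford module of finite rank over $Y$. We also require the identifications $E_{gY}=gE_Y$ and $E_Y|_{Y'}=S_{\fra{m}}\hot E_{Y'}$, induced by translation and refinement, to be smooth.
\end{dfn}

\begin{exs}\label{exs}
$(1)$ Let $G=T$ be a torus. All stabilizers $K_A$ equal $T$, and $\ca{M}=\widetilde M\times\fra{p}_0$ with $\widetilde M=\Phi^{-1}(\fra{t})$. The product metrics of \cite{T1} are adapted, and the bundles $\ca{L}\otimes\ca{S}$ used there are $\tau$-twisted Clifford modules.

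$(2)$ Let $\ca{M}$ be a Hamiltonian $LG$-space with proper moment map $\Phi$. The splitting $TY\oplus\fra{p}_A$ is symplectically orthogonal; see \cite{MW}. The polar decomposition of the symplectic form with respect to an adapted metric gives an invariant almost complex structure, equal to $\pm i\operatorname{sign}\nu_A$ on $\fra{p}_A$. Take the exterior algebra of the eigenbundle containing the positive frequencies. Its product with a prequantum line bundle at level $\tau$ is a $\tau$-twisted Clifford module.

$(3)$ Let $\ca{M}=LG/G$. A finite dimensional representation $E$ of $G^\tau$, with the central circle acting by scalar multiplication, gives the module induced from $S_0\otimes E$.
\end{exs}

For $m\in Y$, let $Z(m)$ be the subgroup of $Z$ fixing a neighbourhood of $m$ pointwise. It is locally constant in $m$, since $Z$ acts by isometries. The constant in Theorem \ref{main1} is
\begin{equation}\label{CV}
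C_V=\int_{\ca{M}/LG}2^{-\kappa/2}\sum_{\zeta\in Z(m)}a_V(\zeta)\tr(\zeta|E_{Y,m})\;d\vol(m).
\end{equation}
Each summand is independent of the lift of $\zeta$. The integrand is independent of the chart, because $\dim S_{\fra{m}}=2^{\dim\fra{m}/2}$ and $Z$ acts trivially on $S_{\fra{m}}$. The sum equals
$$|Z(m)|\sum_la_l\dim(U_l\otimes E_{Y,m})^{Z(m)}.$$
Thus $C_V>0$ as soon as $(V^*\otimes\ca{E}_m)^{Z(m)}\ne0$ for some $m$.

\section{The $L^2$-space, the Dirac operator and its index}\label{S4}
\begin{dfn}
Let $H_V$ be the Hilbert space of $LG$-equivariant sections of $V^*\otimes\ca{E}$ whose pointwise norm is square integrable on $\ca{M}/LG$. Put $\ca{H}=\bigoplus_VV\otimes H_V$.
\end{dfn}

Over a chart, an element of $H_V$ is a $K$-invariant section of $W_A\hot E_Y$. Its value at $m$ is fixed by $Z(m)$, so $H_V\ne0$ implies $C_V>0$. The \emph{core} consists of the sections which are locally smooth with values in a finite dimensional subspace of $W_A^{\rm fin}$.

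\begin{dfn}
An operator on the core is \emph{split} on $Y$ if it equals $D_Y+Q_A$ there, where $D_Y$ is an odd, symmetric, $K^\tau$-invariant Dirac type operator on $E_Y$. A \emph{Dirac operator} $\ca{D}=\bigoplus1\otimes D_V$ is an operator which is split on some chart through each point, with $D_Y$ independent of $V$.
\end{dfn}

\begin{pro}\label{dirac}
Dirac operators exist, and any two differ by a bounded operator. Each $D_V$ is essentially self-adjoint with compact resolvent.
\end{pro}
\begin{proof}
Suppose that $Y'$ refines $Y$. Then $D_{Y'}$ plus the cubic Dirac operator of $K/K'$ is a symmetric Dirac type operator $D_Y$ on $K\times_{K'}Y'$. On $K$-invariant $W_A$-valued sections, restricted to $Y'$, it acts as $D_{Y'}+Q_{\fra{k}/\fra{k}'}$. By \eqref{stages},
$$D_{Y'}+Q_{A'}=D_Y+Q_A.$$
So an operator split on $Y'$ is split on $KY'$.

Now take the charts $Y_m$ from the proof of Lemma \ref{patch}, starting from split charts $Y_i$. Choose split operators $D_m$ on them, and a finite subordinate family of invariant functions with $\sum\chi_m^2=1$. The operator $\sum\chi_mD_m\chi_m$ is split on every $Y_i^-$, which proves existence. The displayed identity also shows that an operator split on $Y$ differs from one split on $Y'$ by an endomorphism of $E_Y$. Passing to common refinements, we see that two Dirac operators have bounded difference.

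Choose finitely many charts $Y_i$, with $A_i\in\fra{t}$, on which $\ca{D}$ is split and whose images cover $\ca{M}/LG$. Choose invariant functions $\chi_i,\psi_i\in C_c^\infty(Y_i,[0,1])$ with $\sum\chi_i^2=1$ and $\psi_i=1$ near $\operatorname{supp}\chi_i$. By equivariant doubling, a neighbourhood of $\operatorname{supp}\psi_i$ embeds in a closed $K_i$-manifold $\widehat Y_i$, to which the Clifford module and the operator $D_{Y_i}$ extend. On $(W_{A_i}\hot L^2(\widehat Y_i,E))^{K_i}$ consider the model operator
\begin{equation}\label{model}
D_i=D_{\widehat Y_i}+Q_{A_i},\qquad D_i^2=P_i+Q_{A_i}^2,\qquad P_i=D_{\widehat Y_i}^2.
\end{equation}
On invariant vectors, the Casimir operators of the two tensor factors agree. Hence $\Cas$ is bounded over each eigenspace of $P_i$, and by \eqref{square} the spectrum of $Q_{A_i}^2\ge0$ is discrete there. It follows that $D_i$ has an eigenbasis in its core and has compact resolvent.

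For real $s\neq0$ put $R=\sum_j\chi_j(D_j+is)^{-1}\chi_j$. This operator is compact and maps into the domain of $\overline{D_V}$, and
$$(\overline{D_V}+is)R=1+\sum_jc(d\chi_j)(D_j+is)^{-1}\chi_j.$$
The right side is invertible for large $|s|$, which proves the last assertion.
\end{proof}

We write $D_V$ and $\ca{D}$ also for the closures. The \emph{analytic index}
$$\ind(\ca{D})=\sum_V\ind(D_V^+)\,[V]\in R^\tau(LG)$$
is therefore defined, and it does not depend on the choice of the Dirac operator. This proves Theorem \ref{main1}(1).

\begin{rmk}\label{compare}
In Example \ref{exs}(1), each $V$ is the product of the Fock space and an irreducible $\tau$-twisted representation $V'$ of $T\times\Pi$. The twisted regular representation of $T\times\Pi$ is $\bigoplus V'\otimes V'^*$. Hence $\ca{H}$ is the space $L^2(\widetilde M,\ca{L}\otimes S(T\widetilde M))\otimes L^2(\Omega T_0)\otimes S$ of \cite{T1}. The operator $\partial$ there has square equal to four times the oscillator energy, and it is $\sqrt2\,Q_0$ after a change of phases of the modes. So Takata's operator is $\sqrt2\,\ca{D}$, for a rescaled metric on $\widetilde M$.
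\end{rmk}

\section{The Weyl law}\label{S5}
Fix $V$, and put $H=D_V^2$ and $H_i=D_i^2$, with $D_i$, $\chi_i$, $\psi_i$ as in the proof of Proposition \ref{dirac}. Throughout, $z=t+iy$ and $t\to0^+$. A quantity is \emph{negligible} if it is $O(t^pe^{\gamma/t})$ for every $p$.

\subsection{The model operators}
In this subsection we drop the index $i$. Decompose $L^2(\widehat Y,E)=\bigoplus_\mu\mu\otimes F_\mu$ into irreducible representations of $K^\tau$. The model Hilbert space is $\bigoplus_\mu(W_A\otimes\mu)^K\otimes F_\mu$, with $Q^2$ acting on the first factors and $P$ on the second. Put
$$b_\mu(z)=\Tr\bigl(e^{-zQ^2}\big|(W_A\otimes\mu)^K\bigr),\qquad |\mu|^2=\Cas|_\mu+|\rho_K|^2,$$
where $\rho_K$ is the half sum of the positive roots of $\fra{k}$. By ellipticity,
\begin{equation}\label{ell}
|\mu|^2\le C(1+P)\quad\text{on }F_\mu.
\end{equation}

\begin{lemma}\label{branch}
$(1)$ $b_\mu(t)\le Ce^{\gamma/t}$, uniformly in $\mu$.

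$(2)$ Uniformly for $|y|\le4t$ and $|\mu|^2\le t^{-7/6}$,
$$b_\mu(z)=\frac{(4\pi z)^{\kappa/2}e^{\gamma/z}}{2^{\kappa/2}\vol K}\Bigl(\sum_{\zeta\in Z}a_V(\zeta)\tr\mu(\zeta)+O\bigl((t+t^2|\mu|^2)\dim\mu\bigr)\Bigr)+O(e^{(\gamma-\varepsilon)/t}).$$
\end{lemma}
\begin{proof}
(1) Let $\lambda$ be the highest weight of a $\fra{k}$-constituent of $\mu^*$, so that $|\mu|=|\lambda+\rho_K|$. Evaluation at a highest weight vector embeds $(W_A\otimes\mu)^K$ in the $\lambda$-weight space of $W_A$, compatibly with $\bL$. Since $\Delta(2it\eta)\ge\varepsilon e^{-2t\rho_K(\eta)}$, Lemma \ref{char}(1) bounds the trace of $e^{-2t\bL}$ on that weight space by
$$C\exp\bigl(\gamma/t+t|\eta|^2+2t\langle\lambda+\rho_K,\eta\rangle\bigr).$$
Take $\eta=-(\lambda+\rho_K)$ and use \eqref{square}.

(2) By \eqref{square},
$$b_\mu(z)=\frac{e^{z(|\mu|^2-|\rho_K|^2-\kappa_0)}}{\vol K}\int_K\Theta(k,z)\tr\mu(k)\,dk.$$
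We have $e^{t|\mu|^2}\dim\mu\le e^{Ct^{-1/6}}$. So by Lemma \ref{char}, up to $O(e^{(\gamma-\varepsilon)/t})$, we may integrate only over $k=\zeta\exp X$ with $\zeta\in Z$ and $|X|<\delta$, and we may drop the error term in Lemma \ref{char}(2).

Decompose $\mu$ into irreducible $\fra{k}$-modules on which $\zeta$ is scalar. Write $dk=j(X)dX$. By Kirillov's character formula \cite[Chapter 8]{BGV}, $j^{1/2}$ times the character of such a module is its dimension times the mean of $e^{i\langle x,X\rangle}$ over a coadjoint orbit on which $|x|=|\mu|$. The function $f=j^{1/2}/\Delta$ is holomorphic near $0$, and $f(X)=1+O(|X|^2)$. Complete the square and shift the contour by $2izx=O(t^{5/12})$. The boundary terms are exponentially small, and we get
$$\int_{|X|<\delta}e^{-|X|^2/4z+i\langle x,X\rangle}f(X)\,dX=(4\pi z)^{\kappa/2}e^{-z|\mu|^2}\bigl(1+O(t+t^2|\mu|^2)\bigr).$$
The factors $e^{\pm z|\mu|^2}$ cancel, and $e^{{\rm const}\cdot z}=1+O(t)$. Summing over the constituents and over $\zeta$ gives the result.
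\end{proof}

Let $\|\cdot\|_p$ denote the Schatten norms. Part (1) implies that, for an invariant trace class operator $R$ on $L^2(\widehat Y,E)$ and $0<s\le1$,
\begin{equation}\label{schatten}
\|e^{-szQ^2}\otimes R\|_{1/s}\le(Ce^{\gamma/t})^s\|R\|_1
\end{equation}
on the model Hilbert space.

\subsection{The heat trace near the real axis}
\begin{lemma}\label{local}
We have $\Tr e^{-tH}\le t^{-C}e^{\gamma/t}$. For $|y|\le4t$, the trace norm of $e^{-zH}\chi_i-\psi_ie^{-zH_i}\chi_i$ is negligible.
\end{lemma}
\begin{proof}
The map $u\mapsto(\chi_iu)_i$ is isometric, and $\sum\|D_i\chi_iu\|^2\le\|D_Vu\|^2+C\|u\|^2$. By the min-max principle, $\Tr e^{-tH}\le e^{Ct}\sum\Tr e^{-tH_i}$. The first assertion now follows from \eqref{schatten}.

By Duhamel's formula the difference in the second assertion is
$$-z\int_0^1e^{-(1-s)zH}\bigl(e^{-szQ^2}\otimes[P_i,\psi_i]e^{-szP_i}\chi_i\bigr)\,ds.$$
The supports of $d\psi_i$ and $\chi_i$ are disjoint. So the off-diagonal decay of the heat kernel on $\widehat Y_i$ gives $\|[P_i,\psi_i]e^{-szP_i}\chi_i\|_1=O(t^\infty)$, uniformly in $s$. Apply H\"older's inequality with exponents $1/(1-s)$ and $1/s$, together with the first assertion and \eqref{schatten}.
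\end{proof}

\begin{pro}\label{major}
Uniformly for $|y|\le4t$, and up to a negligible term,
$$\Tr e^{-zH}=(4\pi z)^{-n/2}e^{\gamma/z}\bigl(C_V+O(t)\bigr).$$
\end{pro}
\begin{proof}
By Lemma \ref{local}, we have to sum over the charts the quantities
$$\Tr(\chi^2e^{-z(P+Q^2)})=\sum_\mu b_\mu(z)\Tr_{F_\mu}(\chi^2e^{-zP}).$$
By \eqref{ell} and Lemma \ref{branch}(1), the terms with $|\mu|^2>t^{-7/6}$ have negligible sum. The same is true if $b_\mu$ is replaced by the main term of Lemma \ref{branch}(2). For the error terms, \eqref{ell} gives
$$\sum_\mu(t+t^2|\mu|^2)\dim\mu\,\Tr_{F_\mu}e^{-tP}\le C\Tr\bigl((t+t^2P)e^{-tP}\bigr)\le Ct^{1-\dim Y/2}.$$
Up to a negligible term, the contribution of the chart is therefore
$$\frac{(4\pi z)^{\kappa/2}e^{\gamma/z}}{2^{\kappa/2}\vol K}\Bigl(\sum_{\zeta\in Z}a_V(\zeta)\Tr_{L^2(\widehat Y,E)}(\zeta\chi^2e^{-zP})+O(t^{1-\dim Y/2})\Bigr).$$

We use the equivariant heat expansion \cite[Chapter 6]{BGV}, whose parametrix is valid uniformly in our sector. A component $F$ of the fixed set of $\zeta$, with normal bundle $\ca{N}$, contributes
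$$(4\pi z)^{-\dim F/2}\Bigl(\int_F\frac{\chi^2\tr(\zeta|E)}{\det(1-\zeta|\ca{N})}+O(t)\Bigr).$$
Components of codimension at least two are absorbed in the error. In codimension one, $\zeta$ anticommutes with Clifford multiplication by a normal vector, so $\tr(\zeta|E)=0$ and these components are absorbed as well. The open components give \eqref{CV}, since $\dim Y-\kappa=n$.
\end{proof}

\subsection{The heat trace away from the real axis}
The next lemma says that an operator which moves many fermionic modes has an exponentially small thermal expectation.

\begin{lemma}\label{fermi}
Let $F\subset L\fra{g}_{\bb{C}}$ be a subspace with $\dim F\ge1/(7t)$, and let $\sigma:F\to L\fra{g}_{\bb{C}}$ be a linear isometry. Suppose that $F$ and $\sigma F$ lie in the spectral subspace of $\nu_A$ for $(0,3/t]$, and that $\|\sigma u-u\|^2\ge\frac12\|u\|^2$ on $F$. If an even bounded operator $\Gamma$ on $W_A$ satisfies $\Gamma c(u)=c(\sigma u)\Gamma$ for $u\in F$, then
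$$|\Tr(\Gamma e^{-2t\bL})|\le e^{-\varepsilon/t}\,\|\Gamma\|\Tr e^{-2t\bL},$$
with an absolute constant $\varepsilon>0$.
\end{lemma}
\begin{proof}
Write $\nu=\nu_A$. On the space of Hilbert--Schmidt operators on $W_A$ define
$$\ell(u)\Psi=c(u)\Psi,\qquad r(u)\Psi=(-1)^{\deg\Psi}\Psi c(u).$$
The two families anticommute with each other. Their graded commutators are $[\ell(u),\ell(v)]=-2(u,v)$ and $[r(u),r(v)]=2(u,v)$, and their adjoints are $\ell(u)^*=-\ell(\overline u)$ and $r(u)^*=r(\overline u)$.

Put $\Psi_0=e^{-t\bL}$, so that $\Tr(\Gamma e^{-2t\bL})=\langle\Psi_0,\Gamma\Psi_0\rangle$. We have $c(u)\Psi_0=\Psi_0c(e^{t\nu}u)$. For a unit vector $u\in F$ put $v=\overline{\sigma u-u}$ and
$$a=\ell(v)-r(e^{t\nu}v),\qquad b=\ell(\sigma u)-r(e^{t\nu}u).$$
Then $a\Psi_0=0$ and $b\,\Gamma\Psi_0=0$. The norms of $a$ and $b$ are at most an absolute constant $C$. The bilinear form pairs opposite frequencies, so $(e^{t\nu}v,e^{t\nu}u)=(v,u)$ and
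$$ab+ba=-2(v,\sigma u-u)=-2\|\sigma u-u\|^2.$$
Let $p$ and $q$ be the projections onto $\ker a$ and $\ker b$. For a unit vector $\Psi\in\ker b$ we obtain $1\le\|ba\Psi\|\le C^2\|(1-p)\Psi\|$. Hence $\|pq\|\le(1-C^{-4})^{1/2}$.

Now choose unit vectors $u_1,\dots,u_J\in F$ successively, so that the spaces
$$\operatorname{span}\bigl\{u_j,\ \sigma u_j,\ e^{t\nu}u_j,\ e^{-t\nu}(\sigma u_j-u_j)\bigr\}$$
are mutually orthogonal. Each vector imposes at most $16$ linear conditions on the later ones, so we can reach $J\ge\dim F/16$. All these spaces have positive frequency. Therefore $a_j,b_j$ and their adjoints anticommute with $a_{j'},b_{j'}$ for $j\ne j'$. The projections $p_j$ and $q_j$ are functions of $a_j^*a_j$ and $b_j^*b_j$, so projections with different indices commute. Thus
$$|\langle\Psi_0,\Gamma\Psi_0\rangle|=\Bigl|\Bigl\langle\Psi_0,\prod_j(p_jq_j)\,\Gamma\Psi_0\Bigr\rangle\Bigr|\le(1-C^{-4})^{J/2}\|\Gamma\|\,\|\Psi_0\|_2^2.\qedhere$$
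\end{proof}

\begin{pro}\label{minor}
$\Tr e^{-zH}$ is negligible, uniformly for $4t\le|y|\le1$.
\end{pro}
\begin{proof}
Put $q=\lceil t^{-2/3}\rceil$ and $s=y/q$. Fix $\varphi\in C_c^\infty(\bb{R},[0,1])$ equal to $1$ on $[-1,1]$, and set
$$\varphi_j=\varphi(t^{7/6}P_j),\qquad \Xi=\sum_j\chi_j\varphi_j\chi_j,\qquad R_w=\sum_j\psi_je^{-wH_j}\chi_j\varphi_j\chi_j.$$
Note that $0\le\Xi\le1$.

\medskip\noindent\emph{Step 1: inserting cut-offs.}
For every $p$ we have $\|P_j^p\chi_je^{-tP_j}\|_1=O(t^{-p-C})$ and $\|(1-\varphi_j)P_j^{-p}\|\le t^{7p/6}$. Hence $\|(1-\varphi_j)\chi_je^{-tP_j}\|_1=O(t^\infty)$. By \eqref{schatten} and the adjoint of Lemma \ref{local}, the norm $\|(1-\Xi)e^{-tH}\|_1$ is negligible. Since $e^{-isH}$ commutes with $e^{-tH}$, telescoping gives
$$\bigl\|e^{-zH}-(e^{-isH}\Xi)^qe^{-tH}\bigr\|_1\le q\,\|(1-\Xi)e^{-tH}\|_1.$$
Furthermore, $e^{-tH}$, $e^{-tH}\Xi$ and $R_t$ agree up to negligible trace norm, again by Lemma \ref{local}.

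\medskip\noindent\emph{Step 2: each short step is local.}
We claim that $\|e^{-isH}\Xi-R_{is}\|=O(t^\infty)$. By Duhamel's formula it suffices to prove
\begin{equation}\label{short}
\|[P_j,\psi_j]e^{-is'P_j}\chi_j\varphi_j\|=O(t^\infty)\quad\text{for }|s'|\le|s|.
\end{equation}
Insert $1=\varphi(t^{5/4}P_j)+(1-\varphi(t^{5/4}P_j))$ to the left of $\chi_j$. The second summand contributes $O(t^\infty)$, because $\|P_j^p\chi_j\varphi_j\|=O(t^{-7p/6})$ and $7/6<5/4$.

The first summand involves $f(D_{\widehat Y_j})$, where $f(x)=e^{-is'x^2}\varphi(t^{5/4}x^2)$. On the support of $f$ we have $|s'x|\le Ct^{2/3-5/8}=Ct^{1/24}$. So the $p$-th derivatives of $f(x)$ and $xf(x)$ have $L^1$-norm $O(t^{p/24-C})$. Consequently their Fourier transforms have $L^1$-norm $O(t^\infty)$ outside any fixed neighbourhood of $0$. Finite propagation speed for $D_{\widehat Y_j}$ and the local elliptic estimate near $\operatorname{supp}d\psi_j$ now give \eqref{short}.

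By the two steps, $\Tr e^{-zH}-\Tr(R_tR_{is}^q)$ is negligible.

\medskip\noindent\emph{Step 3: expansion over chains of charts.}
Let $\iota_j:H_V\to W_{A_j}\hot L^2(Y_j,E)$ be the restriction map, where $Y_j$ carries the measure $\vol_{Y_j}/\vol K_j$. Its adjoint averages over $K_j$ and extends equivariantly. Use \eqref{square}, and move the Casimir operator to the second factor. This gives
$$R_w=\sum_j\iota_j^*\bigl(e^{-2w\bL}\otimes k_{j,w}\bigr)\iota_j,\qquad k_{j,w}=\psi_je^{-w(P_j-\Cas+\kappa_0)}\chi_j\varphi_j\chi_j.$$
Expand $\varphi_j$ in homogeneous eigenvectors. Then $k_{j,w}$ is a sum of at most $t^{-C}$ even rank one operators $f\langle f',\cdot\rangle$ with $\|f'\|\le1$. For $w=is$ we have $\|f\|\le1$. For $w=t$ we have $\|f\|\le e^{Ct^{-1/6}}$, by \eqref{ell} and because $\chi_j$ commutes with $\Cas$.

Given $f$ on $Y_j$ and $f'$ on $Y_{j'}$, consider the operator $W_{A_j}\to W_{A_{j'}}$ sending $v$ to $\langle f',\iota_{j'}\iota_j^*(v\otimes f)\rangle$. It is an integral of the operators
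$$B:v\longmapsto\bigl\langle f'(gm),\,g\cdot(v\otimes f(m))\bigr\rangle$$
over the pairs $(g,m)\in LG\times Y_j$ with $gm\in Y_{j'}$. By the Cauchy--Schwarz inequality, the integral of $\|B\|$ is at most $\|f\|\|f'\|$. It follows that $\Tr(R_tR_{is}^q)$ is a sum of integrals of traces
\begin{equation}\label{chain}
\Tr_{W_A}(\Gamma e^{-2t\bL}),\qquad \Gamma=B_0\,e^{-2is\bL}B_1\cdots e^{-2is\bL}B_q,
\end{equation}
where $A$ is one of the $A_j$ and each $\bL$ acts on the appropriate $W_{A_j}$. Every $\Gamma$ is even. The sum of the integrals of $\|\Gamma\|$ is at most
\begin{equation}\label{mass}
t^{-C(q+1)}e^{Ct^{-1/6}}=e^{o(1/t)}.
\end{equation}

\medskip\noindent\emph{Step 4: each chain is exponentially small.}
The Clifford action on $\ca{E}$ is equivariant. Hence $Bc(u)=(-1)^{\deg B}c(\Ad_gu)B$ whenever $u\in(\fra{p}_{A_j})_{\bb{C}}$ and $\Ad_gu\in(\fra{p}_{A_{j'}})_{\bb{C}}$. The operator $\Ad_g$ intertwines $\nu_{\Phi(m)}$ with $\nu_{\Phi(gm)}$. These commute with $\nu_{A_j}$ and $\nu_{A_{j'}}$ respectively, and differ from them by uniformly bounded operators. So $\Ad_g$ changes frequencies by at most a constant. Also $e^{-2is\bL}c(u)=c(e^{-2is\nu_{A_j}}u)e^{-2is\bL}$ on $W_{A_j}$.

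Let $r=\lceil1/t\rceil$, and let $F_0$ be the spectral subspace of $\nu_A$ for $[r,2r)$. It has dimension $rd$. Along the chain \eqref{chain}, frequencies change by $O(q)=o(1/t)$, so those starting in $[r,2r)$ stay in $(0,3/t]$. Therefore $\Gamma c(u)=c(\sigma u)\Gamma$ for $u\in F_0$, where
$$\sigma=\Ad_{g_0}e^{-2is\nu_1}\Ad_{g_1}\cdots e^{-2is\nu_q}\Ad_{g_q}$$
and each $\nu_l$ is one of the $\nu_{A_j}$. This unitary operator satisfies $\sigma e^{i\theta}=e^{-2iy}e^{i\theta}\sigma$.

The space $F_0$ is the orthogonal sum of $r$ successive translates, by $e^{i\theta}$, of one space of dimension $d$. So the trace of the compression of $\sigma$ to $F_0$ is a geometric sum, of modulus at most $d/|\sin y|$. This is at most $rd/2$, because $4t\le|y|\le1$. Hence
$$\|(\sigma-1)|_{F_0}\|_2^2\ge2rd-rd=rd.$$
The squared singular values of $(\sigma-1)|_{F_0}$ are at most $4$, so at least $rd/7$ of them are at least $1/2$. Lemma \ref{fermi} applies to the span of the corresponding singular vectors. With Lemma \ref{char}(1), it gives
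$$|\Tr(\Gamma e^{-2t\bL})|\le Ce^{(\gamma-\varepsilon)/t}\|\Gamma\|.$$
In view of \eqref{mass}, $\Tr(R_tR_{is}^q)$ is negligible.
\end{proof}

\subsection{The counting function}
\begin{proof}[Proof of Theorem \ref{main1}(2)]
If $H_V=0$, then $C_V=0$ by Proposition \ref{major}, and there is nothing to prove. Otherwise $C_V>0$, as noted in Section \ref{S4}.

Take $t=\sqrt\gamma/\Lambda$, and let $h(x)=e^{tx}$ for $x\le0$ and $h(x)=0$ for $x>0$. Then $\widehat h(y):=\int h(x)e^{ixy}dx=1/z$, and $h$ has total variation $2$. By the Beurling--Selberg construction for functions of bounded variation \cite{Vaa}, there are integrable functions $h^-\le h\le h^+$ whose Fourier transforms are supported in $[-1,1]$, with $\|h^\pm-h\|_{L^1}\le C$ uniformly in $t$. In particular $\widehat{h^\pm}(y)=1/z+O(1)$.

Sum $h^\pm(x-\Lambda^2)e^{-t(x-\Lambda^2)}$ over the eigenvalues $x$ of $H$. By Fourier inversion, $N_V(\Lambda)$ lies between the two numbers
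$$\frac1{2\pi}\int_{-1}^1\widehat{h^\pm}(y)\,e^{z\Lambda^2}\Tr e^{-zH}\,dy.$$
By Propositions \ref{major} and \ref{minor}, both are equal to
$$\frac1{2\pi}\int_{|y|\le4t}\frac{(4\pi z)^{-n/2}}{z}\,e^{z\Lambda^2+\gamma/z}\bigl(C_V+O(t)\bigr)\,dy+O(t^\infty e^{2\gamma/t}).$$
Substitute $y=t^{3/2}v$. On the range of integration, $\operatorname{Re}(z\Lambda^2+\gamma/z)\le2\gamma/t-\gamma v^2/17$, and
$$z=t(1+iv\sqrt t),\qquad z\Lambda^2+\frac\gamma z=\frac{2\gamma}t-\gamma v^2+i\gamma v^3\sqrt t+O(tv^4).$$
The terms of relative order $\sqrt t$ are odd in $v$ and integrate to zero. We obtain
$$N_V(\Lambda)=C_V(4\pi t)^{-n/2}\sqrt{\frac t{4\pi\gamma}}\;e^{2\gamma/t}\bigl(1+O(t)\bigr).$$
Since $t=\beta/2\Lambda$ and $\gamma=\beta^2/4$, this is \eqref{weyl}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}(3)]
In Example \ref{exs}(3), take for $E$ an irreducible $G^\tau$-constituent of $V$. Then $H_V=(W_0\otimes E)^G\ne0$, and $D_V^2$ is $2\bL$ plus a constant. Only finitely many weights of $\fra{z}$ occur in $E$. So by (R2), the spectrum of $D_V^2$ lies in finitely many cosets of $2\bb{Z}$. Thus there are arbitrarily large $\Lambda$ such that $N_V$ is constant on $[\Lambda,\Lambda+\varepsilon/\Lambda]$. On this interval the main term of \eqref{weyl} changes by the factor $1+\beta\varepsilon/\Lambda+O(\Lambda^{-2})$. The relative error is therefore not $o(\Lambda^{-1})$.
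\end{proof}

\section{The crossed products and the spectral triple}\label{S6}
\subsection{The twisted crossed product}
Put $\ca{H}_{\WZW}=\bigoplus_VV\otimes V^*$, and let $LG$ act on $\ca{K}(\ca{H}_{\WZW})$ by conjugation on the factors $V^*$.

\begin{dfn}
The algebra $\fra{A}=LG\ltimes_\tau C_0(\ca{M})$ consists of the equivariant maps $\ca{M}\to\ca{K}(\ca{H}_{\WZW})$ which are norm continuous on every chart. It is a $C^*$-algebra with the supremum norm, and it acts on $\ca{H}$ pointwise.
\end{dfn}

For a proper action of a locally compact group, the same formula with the regular representation in place of $\ca{H}_{\WZW}$ gives the usual crossed product \cite{EE}. Apply this to the action of $(T\times\Pi)^\tau$ on $\widetilde M$ in Example \ref{exs}(1). We find
$$\fra{A}\cong\bigl((T\times\Pi)\ltimes_\tau C_0(\widetilde M)\bigr)\otimes\ca{K}(L^2(\Omega T_0)),$$
acting as in \cite{T1} under the identification of Remark \ref{compare}.

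\begin{proof}[Proof of Theorem \ref{main2}(1)]
Choose a chart $Y$ on which $\ca{D}$ is split, and vectors $u,w$ in the core of $\ca{D}$, supported in this chart, with $\langle au,w\rangle\ne0$. Take an orthonormal basis $x_1,\dots,x_\kappa$ of $\fra{k}$ which is orthogonal for $(\ ,\ )_\tau$; note that $\kappa\ge\dim\fra{t}>0$. For an integer $l$, the loops $x_j^{(l)}=e^{il\theta}x_j$ span the space of frequency $l$. For large $l$ put
$$u_l=\sum_jc(x_j^{(l)})c(x_j^{(2l)})u,\qquad w_l=\frac1{\sqrt l}\sum_jJ_A(x_j^{(l)})c(x_j^{(2l)})w.$$
The operators applied to $u$ and $w$ are $K$-invariant, so $u_l$ and $w_l$ lie in the core. By (R1) they are bounded sequences. They converge weakly to zero. We estimate
$$I_l=\langle au_l,\ca{D}w_l\rangle-\langle a\ca{D}u_l,w_l\rangle.$$

The summand $D_Y$ of $\ca{D}$ contributes $O(1)$. The cubic term of \eqref{Qdef} acts only on $S_A$ and commutes with $a$, so it contributes nothing. Let $Q'$ be the linear term of \eqref{Qdef}.

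Only a bounded number of summands of $Q'$ act nontrivially on $u_l$, and $\|Q'u_l\|=O(\sqrt l)$ by (R1). For a finite energy vector $v$, the sequence $l^{-1/2}J_A(x_j^{(l)})v$ converges weakly to zero. Each $a(m)$ is compact, so $\|a^*w_l\|\to0$ by dominated convergence. Hence $\langle aQ'u_l,w_l\rangle=o(\sqrt l)$.

The vector $au_l$ contains a fermion of frequency $l$, and $w_l$ does not. So only the summands $ic(x_j^{(l)})J_A(x_j^{(-l)})$ of $Q'$ contribute to $\langle au_l,Q'w_l\rangle$. By (R1),
$$J_A(x_j^{(-l)})J_A(x_{j'}^{(l)})w=l\,\delta_{jj'}(x_j,x_j)_\tau\,w+O(1).$$
Each creation operator multiplies norms by $\sqrt2$ on vectors not containing its mode. With inner products linear in the second variable, we conclude that
$$\lim_{l\to\infty}\frac{I_l}{\sqrt l}=4i\sum_j(x_j,x_j)_\tau\,\langle au,w\rangle\ne0.$$
Thus $[\ca{D},a]$ is unbounded, even as a form on the core.

The operators defining $u_l$ and $w_l$ commute with $D_Y^2$ and $\Cas$, and they raise $\bL$ by $3l$. By \eqref{square}, $(\ca{D}^2-6l)u_l$ and $(\ca{D}^2-6l)w_l$ are bounded. Put $F=\ca{D}(1+\ca{D}^2)^{-1/2}$. The inequality
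$$\Bigl|\frac x{\sqrt{1+x^2}}-\frac x{\sqrt{6l}}\Bigr|\le\frac{|1+x^2-6l|}{6l}$$
shows that $\langle[F,a]u_l,w_l\rangle=I_l/\sqrt{6l}+o(1)$. This has a nonzero limit, while $u_l\to0$ weakly. So $[F,a]$ is not compact.
\end{proof}

\subsection{The Clifford crossed product}
The obstruction above comes from the fact that $\fra{A}$ acts as the identity on the fermions of high frequency. We remove it as follows.

\begin{dfn}
Let $Y$ be a chart, and let $F$ be a finite dimensional graded subspace of the algebraic sum $\bigoplus_VV\otimes W_A^{\rm fin}$, invariant under the action of $K^\tau$ on the factors $W_A$. A smooth compactly supported $K$-equivariant map $b:Y\to\operatorname{End}(F)$ acts pointwise on $\ca{H}$. We call such operators \emph{elementary}. The \emph{Clifford crossed product} $\fra{B}$ is the graded $C^*$-algebra which they generate.
\end{dfn}

By approximation, $\fra{B}$ contains the operators given by all continuous compactly supported equivariant maps $Y\to\ca{K}(\ca{H}_{\WZW}\otimes S_A)$. So it acts nondegenerately, and $\fra{A}$ acts by multipliers of $\fra{B}$. For a circle, it is the image of the inductive limit of \cite{T1} with $C_0(U_N)$ replaced by $C_0(U_N)\otimes\mathrm{Cliff}(U_N)$, where the connecting maps use the vacuum projection of the spinors too.

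\begin{proof}[Proof of Theorem \ref{main2}(2)]
An elementary operator $b$ preserves the core. On its support, $\ca{D}$ differs from $D_Y+Q_A$ by a bounded endomorphism. The commutator $[D_Y,b]$ is Clifford multiplication by $db$, and $[Q_A,b]$ is bounded because $Q_A$ is symmetric and bounded on $F$. So $b$ preserves the domain of $\ca{D}$, and $[\ca{D},b]$ is bounded.

Choose finite rank projections $p_V$ on the spaces $V$ such that $p=\bigoplus p_V\otimes1$ is the identity on $F$. Then $b=bp$, and $p(1+\ca{D}^2)^{-1}$ is compact by Proposition \ref{dirac}. Hence $b(1+\ca{D}^2)^{-1}$ is compact for elementary $b$, and so for all $b\in\fra{B}$.

Let $\ca{B}$ be the completion of the $*$-algebra generated by the elementary operators in the norm $\|b\|+\|[\ca{D},b]\|$. Since $\ca{D}$ is closed, $\ca{B}$ is a dense subalgebra of $\fra{B}$ preserving the domain of $\ca{D}$. By the Leibniz rule the spectral radii in $\ca{B}$ and $\fra{B}$ agree, so the unitalization of $\ca{B}$ is closed under holomorphic functional calculus. Thus $(\ca{B},\ca{H},\ca{D})$ is a spectral triple.

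For a torus, $S_A=S_0$ for all $A$, and the adjoint action on $\fra{p}_0$ is trivial. Hence $S_0$ is a tensor factor of $\ca{H}$, and $\fra{B}$ is the image of $\fra{A}\hot\ca{K}(S_0)$.
\end{proof}

\section{Applications}\label{S7}
\begin{proof}[Proof of Corollary \ref{cor1}]
By \eqref{weyl}, $N_V(\Lambda)$ is comparable to $\Lambda^{(n-1)/2}e^{\beta\Lambda}$. So $e^{-tD_V^2}$ is of trace class for every $t>0$, and no power of $(1+D_V^2)^{-1}$ is. The last assertion follows from $\Tr e^{-s|D_V|}=s\int_0^\infty e^{-s\Lambda}N_V(\Lambda)\,d\Lambda$ for $s>0$.
\end{proof}

In particular, suppose that $\ca{H}\ne0$, and let $p=\bigoplus p_V\otimes1$ with every $p_V$ of rank one. Then $(\bb{C}p+p\ca{B}p,\,p\ca{H},\,\ca{D})$ is a unital $\theta$-summable spectral triple of infinite spectral dimension.

\begin{proof}[Proof of Corollary \ref{cor2}]
All the groups $Z(m)$ are trivial. So by \eqref{CV}, $C_{V_\lambda}$ is $S_{\lambda0}$ times a positive number independent of $\lambda$. The quantum dimension of $V_\lambda$ is $S_{\lambda0}/S_{00}$, and \eqref{weyl} gives the claim.
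\end{proof}

Finally we return to the circle. Here $c_\tau=3/2$, $\beta=\pi/\sqrt2$ and $n=\dim M-1$. Remark \ref{compare} gives the following.

\begin{cor}
For the Dirac operator of \cite{T1}, let $V$ be an irreducible representation occurring in $\ca{H}$. Its multiplicity in the spectral subspace for $[-\Lambda,\Lambda]$ is
$$C\,\Lambda^{\frac12\dim M-1}e^{\pi\Lambda/2}\bigl(1+O(\Lambda^{-1})\bigr),\qquad C>0.$$
\end{cor}

As a check on the constant, take the flag manifold $LT/T$ at level $k$, with $E$ a character occurring in $V$. Then $|Z|=k$, $a_V(1)=k^{-1/2}$ and $\vol T=2\pi\sqrt k$, so $C_V=1/(2\sqrt2\,\pi)$. For $\Lambda^2=2l$, formula \eqref{weyl} reads $N_V\sim e^{\pi\sqrt l}/(4\pi\sqrt l)$. This is the classical asymptotic formula for the sum of the coefficients up to degree $l$ of $\prod_j(1+q^j)/(1-q^j)$, which is the energy generating function of $H_V$.

\end{document}
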